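\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmA}{Theorem \ref{thm:finite}}
\newtheorem*{thmB}{Theorem \ref{thm:cartan}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\exd}{\mathrm{d}}
\newcommand{\w}{\wedge}
\newcommand{\im}{\mathbin{\lrcorner}}
\newcommand{\aut}{\mathfrak{aut}}

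\title{Pre-K\"ahler symmetries without CR geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Makhmali and Sykes says that, for real analytic pre-K\"ahler
structures with a Freeman filtration, finite nondegeneracy is equivalent to
finite-dimensionality of the local symmetry algebras. Their proof passes to a CR
hypersurface and invokes a theorem of Stanton. We give a direct proof whose main
step is one application of the Leibniz rule to a potential. It works for smooth
structures, and shows that a symmetry of a $k$-nondegenerate structure is
determined by its $k$-jet at a point.

We also shorten their construction of the Cartan geometry of a
$2$-nondegenerate pre-K\"ahler surface, replacing the successive coframe
adaptations by a single normalization.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

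A \emph{pre-K\"ahler structure} on a complex manifold is a real closed
$(1,1)$-form $\omega$, which is allowed to be degenerate. If $\omega$ is
nondegenerate, its infinitesimal symmetries are Killing fields and are determined
by their $1$-jets. If it is degenerate, they may depend on arbitrary functions,
as happens when $\omega$ is pulled back to a product with $\CC$. Makhmali and
Sykes \cite{MS} introduced these structures and showed that, in the real analytic
case, an analogue of Freeman's filtration \cite{Fre} detects whether the symmetry
algebra is finite-dimensional.

Their proof goes through CR geometry. A potential $\rho$ of $\omega$ defines a
rigid hypersurface $\operatorname{Re}w=\rho(z)$. They lift symmetries to this
hypersurface, match the two notions of nondegeneracy, and apply Stanton's theorem
\cite{Sta96} that a holomorphically nondegenerate real analytic hypersurface has
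a finite-dimensional algebra of holomorphic infinitesimal automorphisms. For the
converse they split off a complex factor using the complex Frobenius theorem.
Stanton's theorem, whose rigid case is in \cite{Sta95}, carries the difficulty.
It could be replaced by the determination of automorphisms of $k$-nondegenerate
hypersurfaces by $2k$-jets, due to Baouendi, Ebenfelt and Rothschild
\cite{BER98} in the analytic case and to Ebenfelt \cite{Ebe} in the smooth case,
but these are substantial theorems too. The purpose of this article is to show
that none of this machinery is needed.

\subsection{Outline and main results}

In \S\ref{sec:finite} we prove the finite-dimensionality theorem
\cite[Theorem 2.19]{MS}, without the hypothesis of real analyticity and with an
explicit jet bound.

\begin{thmA}
Let $(M,\omega)$ be a smooth pre-K\"ahler manifold of complex dimension $n$ that
admits a Freeman filtration, and let $p\in M$. The algebra $\aut_p(\omega)$ of
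germs of infinitesimal symmetries at $p$ is finite-dimensional if and only if
$\omega$ is $k$-nondegenerate for some $k$. In that case a symmetry is determined
by its $k$-jet at $p$, and $\dim_\RR\aut_p(\omega)\le 2n\binom{n+k}{k}$.
\end{thmA}

In \S\ref{sec:filtration} we write the filtration
$\K_0\supset\K_1\supset\cdots$ in terms of a potential. In \S\ref{sec:jets} we
observe that if a symmetry vanishes to order $m>k$ at $p$, then its leading
Taylor coefficients lie in $\K_{k-1}$. This gives one implication. The other, in
\S\ref{sec:degenerate}, holds because a nonzero stable term of the filtration has
a nonvanishing holomorphic section.

Each step has a precedent in CR geometry. Lemma \ref{lem:potential} is the
analogue of the known equivalence between the definitions of finite nondegeneracy
by brackets and by spans; see \cite[Chapter 11]{BER99} and \cite[Appendix]{KZ}.
Differentiating the symmetry equation in antiholomorphic directions is the idea
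behind the reflection identities of \cite{BER98,Ebe}, and sorting terms by
bidegree goes back to Chern and Moser \cite{CM}. The holomorphic fields in the
degenerate case are those of \cite{Fre}, and multiplying them by holomorphic
functions is Stanton's argument. What we add is that, for a closed $(1,1)$-form,
the reflection argument reduces to one evaluation at one point.

In \S\ref{sec:surfaces} we treat the second principal result of \cite{MS}, the
solution of the equivalence problem on surfaces \cite[Theorem 3.4]{MS}. Put
$G=\RR^2\rtimes\mathrm{SL}(2,\RR)$.

\begin{thmB}
Up to the sign of $\omega$, $2$-nondegenerate pre-K\"ahler surfaces correspond
canonically to Cartan geometries of type $(G,\mathrm{U}(1))$ with curvature of
the form \eqref{eq:connection}, \eqref{eq:curvature}. The functions $|T_1|^2$ and
$|T_2|^2$ descend to the surface, and both vanish identically if and only if the
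surface is locally equivalent to $G/\mathrm{U}(1)$.
\end{thmB}

The proof in \cite{MS} uses three coframe adaptations, a differential relation
among torsion coefficients, and an absorption of torsion. Foo, Merker and Ta
\cite{FMT} had earlier reached structure equations of the same shape for rigid
hypersurfaces in $\CC^3$, by applying Cartan's method in coordinates. Our proof
also belongs to Cartan's method, but it makes one normalization and reads the
curvature off the Bianchi identities. We do not revisit the results of \cite{MS}
on twistor bundles or on symmetry reductions.

\subsection{Conventions}

All objects are smooth, and $M$ is a connected complex manifold of complex
dimension $n\geq1$ with complex structure $J$. In holomorphic coordinates
$z^1,\dots,z^n$ we write $\partial_a=\partial/\partial z^a$ and
$\partial_{\bar a}=\partial/\partial\bar z^a$, and we sum over repeated indices.
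Capital letters $A,I$ are multi-indices, and subscripts on a function denote
derivatives, so that $\rho_{\bar I}=\partial_{\bar z}^I\rho$. By the local
$\partial\bar\partial$-lemma, near each point there is a real function $\rho$,
called a \emph{potential}, with $\omega=\ri\partial\bar\partial\rho$.

An \emph{infinitesimal symmetry} is a real vector field preserving $J$ and
$\omega$. Equivalently, it is a field $X+\bar X$ with $X=X^a\partial_a$
holomorphic and $\cL_{X+\bar X}\,\omega=0$. The algebraic ideal generated by
$1$-forms $\alpha,\beta$ is denoted by $\{\alpha,\beta\}$.

\section{Finite-dimensionality of the symmetry algebra}\label{sec:finite}

In this section we express the Freeman filtration through a potential, prove jet
determination when the filtration reaches zero, and construct infinitely many
independent symmetries when it does not.

\subsection{The Freeman filtration in terms of a potential}\label{sec:filtration}

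We recall the definition from \cite[\S2.2]{MS}.\footnote{The displayed formula
for the $j$th step in \cite{MS} has $\K_0$ in place of $\K_{j-1}$. The target
$\K_{j-2}/\K_{j-1}$ of the map defined there, and the identification with
Freeman's filtration in \cite[Remark 2.20]{MS}, show that the definition below is
the intended one.}

\begin{definition}\label{def:freeman}
Set $\K_{-1}=T^{1,0}M$ and $\K_0=\{v\in T^{1,0}M\mid v\im\omega=0\}$. If $j\ge1$
and $\K_{j-1}$ is a subbundle, the fiber of $\K_j$ at $q$ consists of the values
$V(q)$ of those local sections $V$ of $\K_{j-1}$ for which
\begin{equation}\label{eq:freeman}
[V,\bar Y](q)\in\K_{j-1}\oplus T^{0,1}M
\qquad\text{for all local sections $Y$ of $T^{1,0}M$.}
\end{equation}
The structure \emph{admits a Freeman filtration} if every $\K_j$ is a subbundle.
It is then \emph{$k$-nondegenerate} if $\K_{k-2}\ne\K_{k-1}=0$.
\end{definition}

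Modulo $\K_{j-1}\oplus T^{0,1}M$, the bracket in \eqref{eq:freeman} is linear
over functions in $V$ and in $\bar Y$. It therefore suffices to take
$\bar Y=\partial_{\bar l}$. For $V=V^a\partial_a$, the field
\[
V_{\bar l}:=[\partial_{\bar l},V]=(\partial_{\bar l}V^a)\,\partial_a
\]
has type $(1,0)$. Thus \eqref{eq:freeman} says that
$V_{\bar l}(q)\in\K_{j-1}$ for $l=1,\dots,n$.

Given coordinates and a potential $\rho$, define
\[
\E_j=\{v\in T^{1,0}M\mid v(\rho_{\bar I})=0\ \text{ for }\ 1\le|I|\le j+1\}.
\]

\begin{lemma}\label{lem:potential}
If $\omega$ admits a Freeman filtration, then $\K_j=\E_j$ for all $j\ge0$.
\end{lemma}

\begin{proof}
The case $j=0$ follows from $v\im\omega=\ri\,v(\rho_{\bar l})\,\exd\bar z^l$.
Suppose that $\K_{j-1}=\E_{j-1}$, and let $V$ be a section of this bundle.
Applying $\partial_{\bar l}$ to the identities $V(\rho_{\bar I})=0$ gives
\[
V_{\bar l}(\rho_{\bar I})=-V(\partial_{\bar l}\rho_{\bar I}),
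\qquad 1\le|I|\le j .
\]
At a point $q$, the left sides all vanish exactly when $V(q)\in\K_j$, and the
right sides all vanish exactly when $V(q)\in\E_j$.
\end{proof}

\subsection{Jet determination}\label{sec:jets}

The next statement involves only one point and needs no constant rank assumption.

\begin{proposition}\label{prop:jets}
Suppose that $\E_{k-1}$ is zero at $p$ for some $k\geq1$. If
$X+\bar X\in\aut_p(\omega)$ has vanishing $k$-jet at $p$, then $X=0$.
\end{proposition}

\begin{proof}
Center the coordinates at $p$, and suppose that $X\neq0$. Being holomorphic, $X$
vanishes at $0$ to some finite order $m$, and $m>k$ by hypothesis. Since
$X+\bar X$ preserves $J$, its Lie derivative commutes with
$\partial\bar\partial$. Hence the function
\[
f=X^a\rho_a+\overline{X^a}\rho_{\bar a}
\]
satisfies $\ri\partial\bar\partial f=\cL_{X+\bar X}\,\omega=0$, and all its mixed
derivatives vanish.

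Let $|A|=m$ and $1\le|I|\le k$, and evaluate $\partial_z^A\partial_{\bar z}^If$
at $0$ by the Leibniz rule. The second term of $f$ contributes nothing, because
$\overline{X^a}$ is antiholomorphic and vanishes to order at least $m>|I|$. In
the first term, all the $\bar z$-derivatives must fall on $\rho_a$, and all $m$
of the $z$-derivatives must fall on $X^a$. Therefore
\[
(\partial_z^AX^a)(0)\,\rho_{a\bar I}(0)=0,\qquad 1\le|I|\le k .
\]
This says that the vector $(\partial_z^AX^a)(0)\,\partial_a$ lies in $\E_{k-1}$,
so it is zero. As this holds whenever $|A|=m$, it contradicts the choice of $m$.
\end{proof}

\begin{example}
The order $k$ in Proposition \ref{prop:jets} cannot be lowered. On $\CC^k$, take
\[
\rho=|z^1|^2+2\operatorname{Re}\sum_{j=2}^k z^j(\bar z^1)^j .
\]
Then $\E_{k-1}$ is zero at the origin. The field $X=\ri(z^1)^k\partial_k$
satisfies $X\rho=\ri|z^1|^{2k}$, so $X+\bar X$ is a nonzero symmetry whose
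$(k-1)$-jet vanishes there.
\end{example}

\subsection{The degenerate case and the criterion}\label{sec:degenerate}

\begin{proposition}\label{prop:degenerate}
If $\omega$ admits a Freeman filtration and $\K_{j-1}=\K_j\ne0$ for some $j\ge1$,
then $\aut_p(\omega)$ is infinite-dimensional for every $p\in M$.
\end{proposition}

\begin{proof}
Let $r$ be the rank of $\K_j$. Number the coordinates so that
$\exd z^1,\dots,\exd z^r$ restrict to a coframe of $\K_j$ near $p$, and let $V$
be the section of $\K_j$ with $V^1=1$ and $V^2=\dots=V^r=0$. By
\eqref{eq:freeman}, each $V_{\bar l}$ is a section of $\K_{j-1}=\K_j$. Its first
$r$ components are derivatives of constants, so $V_{\bar l}=0$. Thus $V$ is
holomorphic, nowhere zero, and satisfies $V\im\omega=0$.

For a holomorphic function $h$, the real field $\xi=hV+\overline{hV}$ preserves
$J$, and $\cL_\xi\omega=\exd(\xi\im\omega)+\xi\im\exd\omega=0$. So $h\mapsto\xi$
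embeds the space of germs of holomorphic functions at $p$ into $\aut_p(\omega)$.
\end{proof}

\begin{theorem}\label{thm:finite}
Let $(M,\omega)$ be a smooth pre-K\"ahler manifold of complex dimension $n$ that
admits a Freeman filtration, and let $p\in M$. Then $\aut_p(\omega)$ is
finite-dimensional if and only if $\omega$ is $k$-nondegenerate for some $k$. In
that case a symmetry is determined by its $k$-jet at $p$, and
$\dim_\RR\aut_p(\omega)\le 2n\binom{n+k}{k}$.
\end{theorem}

\begin{proof}
If $\K_{k-1}=0$, then Lemma \ref{lem:potential} and Proposition \ref{prop:jets}
embed $\aut_p(\omega)$ into the space of $k$-jets of holomorphic vector fields at
$p$, which has real dimension $2n\binom{n+k}{k}$. If no $\K_j$ is zero, then the
nonincreasing sequence of ranks stabilizes at a positive value, and Proposition
\ref{prop:degenerate} applies.
\end{proof}

\begin{remark}
By the identity theorem, the same bound holds for the algebra of symmetries
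defined on any connected open subset of a $k$-nondegenerate manifold.
\end{remark}

\section{The equivalence problem on complex surfaces}\label{sec:surfaces}

In this section, which is independent of Theorem \ref{thm:finite}, we construct a
canonical coframe on a circle bundle over a $2$-nondegenerate pre-K\"ahler
surface and identify it with a Cartan connection.

On such a surface $\K_0$ has rank one, since $\K_0=T^{1,0}M$ would force
$\K_1=\K_0$. Hence $g=\omega(\cdot,J\cdot)$ is semidefinite. As in \cite{MS} we
take $g\ge0$; in the other case one replaces $\omega$ by $-\omega$.

\subsection{The circle bundle and its coframe}

Let $n=2$, let $\K_0$ have rank one, and let $g\geq0$. The $(1,0)$-covectors $u$
with $\omega=\frac{\ri}{2}u\w\bar u$ form a principal $\mathrm{U}(1)$-bundle
$\cG\to M$, with action $R_tu=e^{-\ri t}u$ generated by a vector field $Z$. Its
tautological $1$-form $\theta$ satisfies $R_t^*\theta=e^{-\ri t}\theta$, and
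$\frac{\ri}{2}\theta\w\bar\theta$ is the pull-back of $\omega$.

We say that a $1$-form on $\cG$ has \emph{type $(1,0)$} if it is locally a
combination of $\exd z^1$ and $\exd z^2$. These forms include $\theta$, and they
generate an ideal $\cI$ that is closed under $\exd$. If
$\cI=\{\theta,\zeta\}$, then expansion in a coframe extending
$\theta,\bar\theta,\zeta$ shows that, for a $2$-form $\sigma$,
\begin{equation}\label{eq:algebra}
\sigma\in\cI\ \text{ and }\ \sigma\w\theta\w\bar\theta=0
\quad\Longrightarrow\quad
\sigma\equiv c\,\bar\theta\w\zeta \pmod{\theta}\ \text{ for some function } c.
\end{equation}

\subsubsection{Admissible pairs}

Call a pair of $1$-forms $(\psi,\eta)$ on an open subset of $\cG$
\emph{admissible} if $\psi$ is real, $\eta$ has type $(1,0)$, and
\begin{equation}\label{eq:first}
\exd\theta=-\ri\psi\w\theta+\bar\theta\w\eta .
\end{equation}
Contracting with $Z$ shows that $\psi(Z)=1$. The forms $\theta$ and $\eta$ are
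called $\theta^1$ and $\theta^2$ in \cite{MS}.

\begin{lemma}\label{lem:admissible}
Admissible pairs exist locally. Given one of them, the others are exactly
\begin{equation}\label{eq:freedom}
\eta'=\eta+a\theta,\qquad \ri\psi'=\ri\psi+a\bar\theta-\bar a\theta,
\end{equation}
where $a$ is a complex-valued function. The structure is $2$-nondegenerate if and
only if $\theta\w\eta$ is nowhere zero.
\end{lemma}

\begin{proof}
Wedging $\exd(\theta\w\bar\theta)=0$ with $\theta$ gives
$\exd\theta\w\theta\w\bar\theta=0$. By \eqref{eq:algebra}, locally
$\exd\theta=\alpha\w\theta+\bar\theta\w\eta$ with $\eta$ of type $(1,0)$. Then
\[
0=\exd(\theta\w\bar\theta)=(\alpha+\bar\alpha)\w\theta\w\bar\theta,
\]
so $\alpha+\bar\alpha=b\theta+\bar b\bar\theta$ for some function $b$. The form
$\alpha-b\theta$ is imaginary, and we call it $-\ri\psi$.

Another pair of the same types is admissible if and only if
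$\ri(\psi'-\psi)\w\theta=\bar\theta\w(\eta'-\eta)$. Wedging with $\theta$ and
using the type of $\eta'-\eta$ gives $\eta'-\eta=a\theta$. The equation then
reads $\ri(\psi'-\psi)\equiv a\bar\theta\pmod\theta$, and the only imaginary
solution is $a\bar\theta-\bar a\theta$.

Finally, pull \eqref{eq:first} back to $M$ by a local section, so that
$\ker\theta=\K_0\oplus T^{0,1}M$. For sections $V$ of $\K_0$ and $Y$ of
$T^{1,0}M$,
\[
\theta([V,\bar Y])=-\exd\theta(V,\bar Y)=\overline{\theta(Y)}\,\eta(V).
\]
Thus $\K_1=0$ exactly when $\eta$ is nonzero on $\K_0$, that is, when
$\theta\w\eta\ne0$.
\end{proof}

\subsubsection{The normalization}

From now on $\omega$ is $2$-nondegenerate. For an admissible pair, the forms
$\theta,\bar\theta,\eta,\bar\eta,\psi$ are then a coframe, and
$\cI=\{\theta,\eta\}$. Define
\begin{equation}\label{eq:defs}
\Theta=\exd\eta+2\ri\psi\w\eta,\qquad \Psi=\exd\psi-\ri\eta\w\bar\eta ,
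\end{equation}
and note that $\Psi$ is real. The exterior derivatives of \eqref{eq:first} and of
$\Theta$ give the Bianchi identities
\begin{align}
\ri\Psi\w\theta+\Theta\w\bar\theta&=0,\label{eq:B1}\\
\exd\Theta+2\ri\psi\w\Theta&=2\ri\Psi\w\eta.\label{eq:B2}
\end{align}

\begin{lemma}\label{lem:normal}
There is a unique admissible pair on $\cG$ with $\Theta\equiv0\pmod\theta$. It
satisfies $R_t^*\psi=\psi$ and $R_t^*\eta=e^{-2\ri t}\eta$.
\end{lemma}

\begin{proof}
For any admissible pair we have $\Theta\in\cI$, and
$\Theta\w\theta\w\bar\theta=0$ by \eqref{eq:B1}. So
$\Theta\equiv c\,\bar\theta\w\eta\pmod\theta$ by \eqref{eq:algebra}. Under the
change \eqref{eq:freedom},
\[
\Theta'\equiv\Theta+a\,\exd\theta+2a\,\bar\theta\w\eta
\equiv(c+3a)\,\bar\theta\w\eta\pmod\theta .
\]
Hence $a=-c/3$ gives the only local solution, and the local solutions patch
together. The pair $(R_t^*\psi,\,e^{2\ri t}R_t^*\eta)$ is also a solution, so it
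equals $(\psi,\eta)$.
\end{proof}

\subsubsection{The structure equations}

\begin{lemma}\label{lem:curvature}
For the pair of Lemma \ref{lem:normal}, there are functions
$T_1,T_2\in C^\infty(\cG,\CC)$ and $T_3\in C^\infty(\cG,\ri\RR)$ such that
\begin{equation}\label{eq:curvature}
\Theta=T_1\,\theta\w\bar\theta+T_2\,\theta\w\eta,\qquad
\Psi=\ri\overline{T_2}\,\theta\w\bar\eta-\ri T_2\,\bar\theta\w\eta
+T_3\,\theta\w\bar\theta .
\end{equation}
\end{lemma}

\begin{proof}
Write $\Theta=\theta\w\beta$ and compute modulo $\theta$. Identity \eqref{eq:B1}
gives $\ri\Psi\equiv\bar\theta\w\beta$. Since
$\exd\Theta\equiv\bar\theta\w\eta\w\beta$, identity \eqref{eq:B2} becomes
\[
\bar\theta\w\eta\w\beta\equiv2\,\bar\theta\w\beta\w\eta .
\]
Hence $\bar\theta\w\eta\w\beta\equiv0$, so $\beta\equiv T_1\bar\theta+T_2\eta$.
This proves the formula for $\Theta$ and shows that
$\Psi\equiv-\ri T_2\,\bar\theta\w\eta$. The $2$-form
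$\Psi+\ri T_2\,\bar\theta\w\eta-\ri\overline{T_2}\,\theta\w\bar\eta$ is real and
divisible by $\theta$. It is therefore also divisible by $\bar\theta$, and so
equals $T_3\,\theta\w\bar\theta$ with $T_3$ imaginary.
\end{proof}

\subsection{The Cartan geometry}

A Cartan geometry of type $(G,P)$ is a principal $P$-bundle with a $P$-equivariant
$\mathfrak g$-valued $1$-form $\varphi$ that is an isomorphism on each tangent
space and reproduces the generators of fundamental vector fields. Its curvature
is $\exd\varphi+\varphi\w\varphi$. We use two classical facts.
\begin{itemize}
\item The curvature vanishes if and only if the geometry is locally isomorphic to
$G\to G/P$ with its Maurer--Cartan form \cite[Proposition 1.5.2]{CS}.
\item An almost complex structure is integrable if its $(1,0)$-forms generate an
ideal closed under $\exd$ \cite{NN}.
\end{itemize}

Using $\mathrm{SL}(2,\RR)\cong\mathrm{SU}(1,1)$, realize
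$G=\RR^2\rtimes\mathrm{SL}(2,\RR)$ as a group of complex $3\times3$ matrices
whose Lie algebra consists of the matrices of the shape of $\varphi$ below, with
$\psi$ real. Embed $\mathrm{U}(1)$ as
$\operatorname{diag}(1,e^{-\ri t},e^{\ri t})$. Matrix multiplication shows that
\eqref{eq:first} and \eqref{eq:defs} together are equivalent to
\begin{equation}\label{eq:connection}
\varphi=\begin{pmatrix}0&0&0\\ \bar\theta&-\ri\psi&\bar\eta\\
\theta&\eta&\ri\psi\end{pmatrix},\qquad
\exd\varphi+\varphi\w\varphi=
\begin{pmatrix}0&0&0\\ 0&-\ri\Psi&\bar\Theta\\ 0&\Theta&\ri\Psi\end{pmatrix}.
\end{equation}
Equivariance of $\varphi$ means that $R_t^*$ multiplies $\theta$, $\eta$, $\psi$
by $e^{-\ri t}$, $e^{-2\ri t}$, $1$, respectively.

\begin{theorem}\label{thm:cartan}
There is a canonical equivalence between $2$-nondegenerate pre-K\"ahler surfaces
$(M,J,\omega)$ with $g\ge0$ and Cartan geometries $(\cG\to M,\varphi)$ of type
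$(G,\mathrm{U}(1))$ satisfying \eqref{eq:connection} and \eqref{eq:curvature} for
some $T_1,T_2\in C^\infty(\cG,\CC)$ and $T_3\in C^\infty(\cG,\ri\RR)$. The
functions $|T_1|^2$ and $|T_2|^2$ descend to $M$, and both vanish identically if
and only if $(M,J,\omega)$ is locally equivalent to $G/\mathrm{U}(1)$.
\end{theorem}

\begin{proof}
Lemmas \ref{lem:admissible}--\ref{lem:curvature} assign such a Cartan geometry to
$(M,J,\omega)$. An equivalence of pre-K\"ahler structures lifts to a bundle
isomorphism preserving $\theta$, which preserves $\varphi$ by the uniqueness in
Lemma \ref{lem:normal}.

Conversely, let such a Cartan geometry be given. By equivariance, the semi-basic
forms $\theta$ and $\eta$ define the $(1,0)$-forms of an almost complex structure
$J$ on $M$. It is integrable because $\exd\theta,\exd\eta\in\{\theta,\eta\}$. The
form $\frac{\ri}{2}\theta\w\bar\theta$ is invariant, and is closed by
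\eqref{eq:first}, so it descends to a pre-K\"ahler form $\omega$ with $g\geq0$
and $\K_0$ of rank one. Isomorphisms of Cartan geometries preserve $J$ and
$\omega$.

Send a point $u\in\cG$ to the covector on $M$ defined by $\theta_u$. This map is
equivariant, so it identifies $\cG$ with the circle bundle of $\omega$ and
$\theta$ with the tautological form. The pair $(\psi,\eta)$ is then admissible,
and $\omega$ is $2$-nondegenerate by Lemma \ref{lem:admissible}. Since
$\Theta\equiv0\pmod\theta$, Lemma \ref{lem:normal} shows that $\varphi$ is the
connection assigned to $\omega$. The two constructions are thus mutually inverse.

From $R_t^*\Theta=e^{-2\ri t}\Theta$ we get $R_t^*T_1=e^{-2\ri t}T_1$ and
$R_t^*T_2=e^{\ri t}T_2$, so $|T_1|^2$ and $|T_2|^2$ descend. If both vanish, then
$\Theta=0$, and \eqref{eq:B2} gives $T_3\,\theta\w\bar\theta\w\eta=0$. Hence the
whole curvature vanishes, and the geometry is locally isomorphic to
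$G\to G/\mathrm{U}(1)$. Conversely, the Maurer--Cartan form of $G$ satisfies
\eqref{eq:connection} with $\Theta=\Psi=0$, so $T_1$ and $T_2$ vanish for every
structure locally equivalent to the one it defines.
\end{proof}

\begin{remark}
The connection of \cite{MS} also satisfies \eqref{eq:connection} and
\eqref{eq:curvature}. By Theorem \ref{thm:cartan} it coincides with the one
constructed here, and so do the functions $T_1,T_2,T_3$.
\end{remark}

\end{document}
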